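# Guessing the way ahead: Super-linear lower bounds for bipartite branching programs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study functions $F:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ in models where computation on either input alone is free. Arunachalam and Podder asked for an explicit function of memoryless communication complexity at least $c\log n$ with $c>1$, and for a super-linear lower bound on bipartite branching programs. We prove the following results.

(1) Some function in $\mathsf{E}^{\mathsf{NP}}$ requires bipartite branching programs of size $n(\log\log n)^{1-o(1)}$ for infinitely many $n$, even with unbounded out-degree. If each message is a round number together with a constant number of bits, the same function requires messages of length $c\log n$ for some $c>1$.

(2) Every branching program of size $S$ has probabilistic degree $o(S)$. Constant-width programs and formulas have probabilistic degree $S^{1-\Omega(1)}$, which proves a hypothesis of Golovnev, Kulikov and Williams.

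(3) Two-party majority requires bipartite formulas of size $n\cdot2^{\Omega((\log n)^{1/4})}$ over the full binary basis.

The question remains open for protocols whose message graph has cycles, and hence for the garden-hose model.

## 1 Introduction

In Yao's model of communication [Yao79], Alice holds $x\in\{0,1\}^n$, Bob holds $y\in\{0,1\}^n$, and they want to compute $F(x,y)$. About $n$ bits always suffice, provided that Bob can store Alice's input. Players who can store very little should sometimes need far more. This is hard to prove, because rank, rectangle size and information cost never certify more than about $n$ bits.

### 1.1 Background

**Memoryless communication.** In the model of Arunachalam and Podder [AP21], each reply depends only on the player's input and the last message. The complexity $\mathsf{NM}(F)$ is the message length. Up to an additive constant, it equals the logarithm of the garden-hose complexity of Buhrman et al. [BFSS13]. The best explicit garden-hose lower bounds are linear [KP14]. Super-linear communication bounds for space-bounded players are known for functions with many output bits [BTY94, BCP+13].

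**Bipartite branching programs.** Here each node evaluates an arbitrary function of $x$ or of $y$. Fixing input bits need not remove any node, so Nečiporuk's method [Nec66] does not apply. Projective dimension [PR92] does apply, but has given only linear explicit bounds. Counting yields harder functions in the polynomial hierarchy. To our knowledge, no super-linear bound was known for a communication matrix that can be constructed in time polynomial in its size, even with an $\mathsf{NP}$ oracle.

**Bipartite formulas.** These were introduced by Pudlák, Rödl and Savický [PRS88]. For AND and OR gates, Tal [Tal17] proved a nearly quadratic lower bound for inner product (see also [KKL+20]). With XOR gates, inner product has linear size, and we know of no earlier super-linear explicit bound.

> **Question.** *Can a lower bound exceed the input length when local computation is free?*

**In this work** we answer this positively for bipartite branching programs and for bipartite formulas over the full binary basis.

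### 1.2 Acyclic and clocked protocols

Call a memoryless protocol *acyclic* if its messages, tagged with their recipients, can be ordered so that every reply comes later than the message it answers. Such a protocol with $s$-bit messages is a generalized bipartite branching program ($\mathsf{GBBP}$) of size $O(2^s)$. For an arbitrary protocol, the message graph constructed in [AP21] may have cycles even though every run terminates. Our branching programs are acyclic, as in the standard definition.

A *clocked protocol of width $w$* has messages $(i,a)$, where $i$ is the round number and $a\in[w]$. The protocols of [AP21] for equality and inner product are clocked and have constant width.

### 1.3 Our Contributions

**1. Super-linear lower bounds.** A function is in $\mathsf{E}^{\mathsf{NP}}$ if it can be computed in time $2^{O(n)}$ with an $\mathsf{NP}$ oracle.

**Theorem 1.1.** *There are a function $F=(F_n)$ in $\mathsf{E}^{\mathsf{NP}}$ and an infinite set $\mathcal N$ such that the following hold for large $n\in\mathcal N$.*

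*(a) $\mathsf{GBBP}(F_n)=\Omega\big(n\log\log n/(\log\log\log n)^2\big)$.*

*(b) For every fixed $w$ there is $\delta_w>0$ such that clocked protocols of width $w$ for $F_n$ need $n^{1+\delta_w}$ rounds.*

*(c) Bipartite formulas for $F_n$ over the full binary basis need $n^{1+\delta}$ leaves, for an absolute constant $\delta>0$.*

So acyclic protocols need messages of length $\log n+\omega(1)$, and clocked protocols of width $w$ need length $(1+\delta_w)\log n$. This falls short of the question in [AP21] in two ways: it does not cover all protocols, and $F$ is not known to be in $\mathsf P$ or $\mathsf{NP}$.

**2. Branching programs have sublinear probabilistic degree.** The main new ingredient is an upper bound. We show that a program of size $S$ has a probabilistic polynomial over $\mathbb Z$ of degree $O(S\log\log\log S/\log\log S)$. For constant width, and for formulas, the degree is $S^{1-\Omega(1)}$ (Theorems 3.4–3.6).

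We guess what a piece of the program does and add a correction term. The correction vanishes when the guess is right. Even a small constant success probability therefore saves a constant factor in degree, and we make these savings multiply across scales.

Golovnev, Kulikov and Williams [GKW21] gave a depth reduction for De Morgan formulas of super-cubic size. It assumed that size-$S$ formulas have probabilistic degree $S^{1-\Omega(1)}$ over $\mathbb F_2$. Theorem 3.6 makes their reduction unconditional.

**3. An explicit bound for formulas.** Let $\mathsf{MAJ}_n(x,y)=[\sum_ix_iy_i\ge n/2+1]$.

**Theorem 1.2.** *Bipartite formulas for $\mathsf{MAJ}_n$ over the full binary basis have $n\cdot2^{\Omega((\log n)^{1/4})}$ leaves.*

In contrast, $\mathsf{MAJ}_n$ has garden-hose complexity $O(n\log^3n)$ [KP14]. The proof of Theorem 1.2 is independent of the other results. It converts a formula, without error, into a decision list of low-degree polynomials.

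### 1.4 Other related works

Smolensky [Smo87] exploited the fact that most monomials in $b$ variables have degree about $b/2$. Related savings underlie the non-rigidity of Hadamard matrices and Kronecker products [AW17, Alm21]. Symmetric functions have probabilistic degree $O(\sqrt n)$ [AW15], by a construction that relies on commutativity.

Section 4 adapts the method of Williams [Wil14], as applied to rigidity by Alman and Chen [AC19] and Bhangale et al. [BHPT20]. The rank $2^{\Omega(n/\log n)}$ obtained in [BHPT20] is too small for Theorem 1.1(a). We therefore work over the integers, with a sum-of-squares test as in [Wil18]. Super-linear $\mathsf{E}^{\mathsf{NP}}$ bounds for ordinary circuits appeared recently (see [WW26] and its references). That model charges for local computation.

The $\Omega(n\log n)$ bound of [FMP82] for ordinary majority formulas uses restrictions, which are unavailable here. Section 5 uses certifying polynomials (see [KS12]) and induced matchings in Hamming space similar to those of [AMS12].

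### 1.5 Open questions and future directions

1. Does Theorem 1.1(a) extend to protocols with cycles? Our proof uses the order of the nodes to cut a program into pieces of the same kind.
2. Is there a function in $\mathsf P$ with the property in Lemma 4.2? All of Theorem 1.1 would then hold for it.
3. Can Theorem 1.2 be improved to $n^{1+\Omega(1)}$?

**Organization.** Section 2 gives definitions and the results we cite. Section 3 constructs the polynomials. Sections 4 and 5 prove Theorems 1.1 and 1.2.

## 2 Preliminaries

**Notation.** Logarithms are binary unless written $\ln$. We identify $F_n$ with its $2^n\times2^n$ matrix.

**Definition 2.1.** A $\mathsf{GBBP}$ is a directed acyclic graph with a source and two sinks, labelled $0$ and $1$. Each non-sink node belongs to one player, who chooses an outgoing edge as an arbitrary function of his or her input. The output is the label of the sink reached. $\mathsf{GBBP}(F)$ is the least number of nodes in a program for $F$. Bipartite branching programs are the special case of out-degree two.

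A *bipartite formula* is a tree of arbitrary binary gates in which each leaf is a function of $x$ alone or of $y$ alone.

**Definition 2.2.** Let $Z$ be a set of $0/1$ assignments and let $f$ be an integer-valued or integer-vector-valued function on $Z$. A *probabilistic polynomial* for $f$ with error $\eta$ is a random integer polynomial (or vector of them) $p$ with $\Pr[p(z)\ne f(z)]\le\eta$ for every $z\in Z$.

The following results are needed only in Section 4.

**Fact 2.3** ([Žák83]). *Some unary language $U$ lies in $\mathsf{NTIME}(2^n)\setminus\mathsf{NTIME}(2^n/n)$.*

**Fact 2.4** (Rectangular PCPs with randomness-oblivious predicates [BHPT20]). *$U$ has a verifier with the following properties on input $1^n$, for large $n$.*

- *The proof is a Boolean $\ell\times\ell$ matrix with $\ell^2\le2^n\mathrm{poly}(n)$. The verifier runs in time $2^{n/10}$.*
- *Its $n+O(\log n)$ random bits are split as $(\alpha,\beta,\sigma)$, with $|\alpha|=|\beta|$ and $|\sigma|\le n/10$.*
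- *It makes $O(1)$ queries. Their rows depend only on $(\alpha,\sigma)$ and their columns only on $(\beta,\sigma)$.*
- *It applies a predicate to the answers and to $O(1)$ parities of $(\alpha,\beta)$. The predicate and the choice of parities depend only on $\sigma$.*
- *If $1^n\in U$, some proof is always accepted. Otherwise every proof is accepted with probability at most $1/3$.*

**Fact 2.5** ([Cop82]; see [Wil14]). *An $N\times N^{0.1}$ and an $N^{0.1}\times N$ integer matrix with $\mathrm{polylog}(N)$-bit entries can be multiplied in time $N^2\mathrm{polylog}(N)$.*

## 3 Probabilistic polynomials for branching programs

### 3.1 Boosting a weak predictor

A *series* for $f$ is a finite sum $P(t)=\sum_kP_kt^k$, where $P_k$ is a vector of integer polynomials of degree at most $k$ in $z$, and $\sum_kP_k(z)=f(z)$ for all $z\in Z$. Its *height* $H(z)$ is the largest $k$ with $P_k(z)\ne0$, or $0$ if there is none. A random series has *$\lambda$-cost $c$* if
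$$\mathbb E\,e^{\lambda H(z)}\le e^{\lambda c}\qquad\text{for every }z\in Z.$$
We use three properties.

1. Applying an integer multilinear map to independent series, for example multiplying matrices, gives a series for the result. Heights are subadditive, so $\lambda$-costs add.
2. A cost bound remains valid when $\lambda>0$ decreases, by Jensen's inequality.
3. The truncation $\sum_{k\le d}P_k$ is correct whenever $H\le d$. By Markov's inequality it has error at most $e^{-\lambda(d-c)}$.

A *$q$-predictor* for $f$ is a random vector $G$ of integer polynomials with $\Pr[G(z)=f(z)]\ge1/q$ for every $z\in Z$. All coordinates must be right simultaneously.

**Lemma 3.1.** *Suppose $f$ has a series of $\lambda$-cost $c$ and a $q$-predictor of degree at most $c/2$, where $c\ge20q$ and $\lambda c\ge400q^2$. Then $f$ has a series of $(1/c)$-cost $(1-\frac1{5q})c$.*

**Proof.** Let $h=\lfloor c/2\rfloor$ and $s=\lceil c+c/(20q)\rceil\le c+c/(10q)$. Define
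$$P'(t)=G\,t^h+\Big(\sum_{k\le s}P_k-G\Big)t^s+\sum_{k>s}P_kt^k.$$
This is a series for $f$. Fix $z$, and let $H,H'$ be the heights of $P,P'$.

If $H>s$, then $H'=H$. If $H\le s$, then $H'\le s$ and the middle coefficient equals $f(z)-G(z)$. In that case $H'\le h$ whenever $G(z)=f(z)$. Since $s-h\ge c/2$ and $1/c\le\lambda$, in all cases
$$e^{(H'-s)/c}\le1-(1-e^{-1/2})\,[G(z)=f(z)]+e^{\lambda(H-s)}.$$
The last term has expectation at most $e^{-\lambda c/(20q)}\le e^{-20q}\le0.05/q$. The right side therefore has expectation at most $1-0.34/q$. Hence
$$\mathbb E\,e^{H'/c}\le e^{s/c-0.34/q}\le e^{1-1/(5q)}.\qquad\Box$$

Let $A_1,\dots,A_S$ be square matrices whose entries are $0$, $1$ or variables. For an interval $I\subseteq[S]$, let $A_I=\prod_{i\in I}A_i$, in increasing order.

**Lemma 3.2.** *Let $q\ge1$ be an integer. Suppose every $A_I$ with $|I|\ge q$ has a $q$-predictor of degree at most $\varepsilon|I|$. Put $b=800q^2$ and $r_j=(1-\frac1{5q})^j$. If $j\ge1$ satisfies $b^j\le\sqrt S$ and $r_{j-1}\ge2\varepsilon$, then $A_{[S]}$ has a probabilistic polynomial of degree at most $3r_jS$ and error $e^{-\sqrt S/2}$.*

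**Proof.** Let $\lambda_i=1/(2r_ib^i)$, and note that $r_ib^i\ge1$. We show for $i\le j$ that every interval of length $b^i$ has a series of $\lambda_i$-cost $r_ib^i$. For $i=0$, use $tA_u$.

For an interval of length $b^{i+1}$, multiply independent series for its $b$ subintervals. The product has $\lambda_i$-cost $c=r_ib^{i+1}$. We have $c\ge b\ge20q$ and $\lambda_ic=400q^2$. The predictor has degree at most $\varepsilon b^{i+1}\le c/2$. Lemma 3.1 completes the step, because $\lambda_{i+1}\le1/c$.

Now split $[S]$ into intervals of length $b^j$ and fewer than $\sqrt S$ single indices. The product of their series has $\lambda_j$-cost $r_jS+\sqrt S\le2r_jS$. Truncating at $3r_jS$ gives error at most $e^{-S/(2b^j)}\le e^{-\sqrt S/2}$. $\Box$

**Coefficient size.** Let $\|\cdot\|$ be the sum of the absolute values of all coefficients of all entries. It is submultiplicative, and $\|P'\|\le\|P\|+2\|G\|$ in Lemma 3.1. In both applications of Lemma 3.2 below, $\|A_i\|\le(S+2)^2$ and $\|G\|\le(S+2)^{2|I|}$. By induction, a series at level $i$ has norm at most $(3^i(S+2)^2)^{b^i}$. So the final coefficients have $O(S\log S)$ bits.

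### 3.2 General branching programs

Number the non-sink nodes $1,\dots,S$ in topological order, and the sinks $S+1,S+2$. An input determines a successor map $\pi$ with $\pi(u)>u$. We use the variables $z_{uv}=[\pi(u)=v]$, and let $Z$ consist of the assignments arising from all such maps.

Let $A_u$ be the $(S+2)\times(S+2)$ identity matrix with row $u$ replaced by the row having $z_{uv}$ in each column $v>u$ and zeros elsewhere. For $u\in I$, row $u$ of $A_I$ is the unit vector of the first node beyond $I$ on the path from $u$. The other rows are identity rows. The output of the program is one entry of $A_{[S]}$.

A *chain in $[u,v]$* is a monomial $z_{u_1v_1}\cdots z_{u_kv_k}$, possibly empty, with
$$u\le u_1<v_1\le u_2<\dots<v_k\le v.$$

The success probability in the next lemma does not depend on the length of the interval or on the width of the program.

**Lemma 3.3.** *Let $0<\varepsilon<1$, $q=\lceil(8/\varepsilon)^{16/\varepsilon}\rceil$ and $|I|\ge q$. Then $A_I$ has an upper triangular $q$-predictor of degree at most $\varepsilon|I|$, whose $(u,v)$ entry is a sum of chains in $[u,v]$.*

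**Proof.** Let $m=|I|$, $h=\lfloor\varepsilon m/4\rfloor\ge\varepsilon m/8$ and $k=\lfloor m/h\rfloor\le8/\varepsilon$. Choose *checkpoints* $a_1,\dots,a_k\in I$ and a map $g:[k]\to[k]$, uniformly and independently.

From $u\in I$, follow $\pi$ until the path leaves $I$ or stands on a checkpoint $a_i$ (take the least such $i$). In the second case jump to $a_{g(i)}$, and then follow $\pi$ until the path leaves $I$. Abort if the jump goes backwards or if more than $4h$ steps of $\pi$ are needed in total.

Let $G(u,v)$ be the sum, over all possible runs ending at $v$, of the product of the variables of the steps taken. These products are chains of degree at most $4h\le\varepsilon m$. Rows outside $I$ are identity rows.

Fix $\pi$. The *depth* of $u\in I$ is the number of nodes of $I$ on the path from $u$. Some residue class of depths modulo $h$ contains at most $k$ nodes. For each node in this class of depth at least $h$, call the first $h$ nodes of its path a *segment*. With probability at least $(h/m)^k$, every segment contains a checkpoint. Given the checkpoints, with probability at least $k^{-k}$, every $a_{g(i)}$ is the last checkpoint on the path from $a_i$. Both events hold with probability at least $(\varepsilon/8)^{2k}\ge1/q$.

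Assume they hold. A path starting at depth at least $2h$ contains a whole segment, and so a checkpoint, among its first $2h$ nodes. Hence the first phase takes fewer than $2h$ steps from any start. The successor of the last checkpoint has no checkpoint on its path, so it lies outside $I$ or has depth below $2h$. Hence the second phase takes at most $2h$ steps. No run aborts, and $G=A_I$. $\Box$

**Theorem 3.4.** *For large $S$, let $\varepsilon=64\log\log\log S/\log\log S$. The output of a program with $S$ non-sink nodes has a probabilistic polynomial of degree at most $6\varepsilon S$ and error $e^{-\sqrt S/2}$. It has $2^{O(\varepsilon S\log(1/\varepsilon))}$ monomials, with coefficients of $O(S\log S)$ bits.*

**Proof.** Lemma 3.3 gives $q\le2(\log S)^{1/4}$. Let $j$ be least with $r_j<2\varepsilon$. Then $j=O(q\log(1/\varepsilon))$, so $j\log b=o(\log S)$ and Lemma 3.2 applies.

Sums and products of upper triangular matrices preserve the property that each $(u,v)$ entry is a combination of chains in $[u,v]$. So every monomial is a chain. A chain is determined by the sets $\{u_i\}$ and $\{v_i\}$. Hence there are at most $\binom{S+2}{\le6\varepsilon S}^2$ monomials. $\Box$

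### 3.3 Constant width and formulas

**Theorem 3.5.** *For every $w$ there is $\delta_w\in(0,1/2)$ such that, for large $S$, a layered program of width $w$ and length $S$ has a probabilistic polynomial in its transition indicators of degree $O(S^{1-\delta_w})$ and error $e^{-\sqrt S/2}$. Its coefficients have $O(S\log S)$ bits.*

**Proof.** Let $A_i$ be the transition matrix of layer $i$. The matrix of a uniformly random map $[w]\to[w]$ is a $w^w$-predictor of degree zero for every $A_I$. Apply Lemma 3.2 with $q=w^w$, $\varepsilon=0$ and the largest $j$ such that $b^j\le\sqrt S$. Then $r_j=O(S^{-\delta_w})$ for $\delta_w=1/(10q\ln b)$. $\Box$

**Theorem 3.6.** *There is $\delta\in(0,1/2)$ such that, for every $\eta\in(0,1/2)$, a formula with $L$ leaves over the full binary basis has a probabilistic polynomial in its leaves of degree $O(L^{1-\delta}\log(1/\eta))$ and error $\eta$. Its coefficients have $O(L)$ bits.*

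**Proof.** A *context* is a formula in which at most one leaf is a hole. Its size counts the other leaves. Its value is one of the four maps $\{0,1\}\to\{0,1\}$, written as a unit vector in $\mathbb Z^4$. A random value is a $4$-predictor of degree zero.

A context of size $L\ge b$ can be cut into at most $8b$ contexts of size at most $L/b$, which partition its leaves and whose values determine its value. Indeed, call a node heavy if its size exceeds $L/b$ or it contains the hole. The heavy nodes form a tree with at most $b+1$ leaves. Take the children of the minimal heavy gates as pieces. Cut the at most $2b+2$ non-branching heavy paths greedily into pieces of size at most $L/b$. Two consecutive pieces on a path have total size above $L/b$, which gives the count.

Fix $b=12800^2$ and $\delta\in(0,1/2)$ with $(8b)^\delta\le20/19$. Let $c_L=bL^{1-\delta}$. We claim that every context of size $L$ has a series of $1/(2c_L)$-cost $c_L$. For $L\le b$, use $t^L$ times the exact polynomial.

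For $L>b$, the value is multilinear in the values of the pieces. By concavity their costs sum to at most $(8b)^\delta c_L\le c:=\frac{20}{19}c_L$. All these bounds hold with $\lambda=\sqrt b/(2c_L)$, and $\lambda c\ge6400$. Lemma 3.1 with $q=4$ gives $(1/c)$-cost $c_L$, which proves the claim.

Truncate at $c_L(1+2\ln(1/\eta))$. The recursion has $O(L)$ nodes. Each multiplies the norms of its pieces and adds at most $2$, so the final norm is $2^{O(L)}$. $\Box$

## 4 Lower bounds for acyclic and clocked protocols

**Definition 4.1.** $F_n$ is *$\gamma$-approximable* if there is a random pair of integer matrices $X,Y$, of inner dimension at most $2^{\gamma n}$ and with entries of at most $n^2$ bits, such that
$$\Pr[(XY)(x,y)\ne F_n(x,y)]\le n^{-\log n}\qquad\text{for all }x,y.$$

**Lemma 4.2.** *There are $\gamma>0$ and $F\in\mathsf{E}^{\mathsf{NP}}$ such that $F_n$ is not $\gamma$-approximable for infinitely many $n$.*

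**Proof.** Take $U$ and its verifier from Facts 2.3 and 2.4. For large $n$, let $F_n$ be the lexicographically first proof that is always accepted, padded with zeros to a $2^n\times2^n$ matrix. Let $F_n=0$ if there is no such proof. Prefix search shows that $F\in\mathsf{E}^{\mathsf{NP}}$.

Suppose $F_n$ is $\gamma$-approximable for all large $n$. We decide $U$ in nondeterministic time $2^n/n$, contradicting Fact 2.3.

*The algorithm.* Guess the first $\ell$ rows of $X$ and the first $\ell$ columns of $Y$, subject to the size bounds in Definition 4.1. They represent an $\ell\times\ell$ integer matrix $M$. For each $\sigma$, let $M_i(\alpha,\beta)$ be the entry of $M$ at the $i$th query. Let $Q_\sigma$ be the multilinear polynomial that equals $1$ when the verifier rejects and $0$ when it accepts. Put
$$V_\sigma(\alpha,\beta)=Q_\sigma(M_1,M_2,\dots,\text{parities})^2+\sum_i(M_i^2-M_i)^2\ \ge0.$$

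As a matrix indexed by $(\alpha,\beta)$, each $M_i$ has a known factorization of inner dimension at most $2^{\gamma n}$. Each parity has one of inner dimension $2$. Entrywise products multiply inner dimensions, and sums add them. So for a small enough constant $\gamma$, we obtain a factorization of $V_\sigma$ of inner dimension at most $2^{n/50}$, with $O(n^2)$-bit entries. Computing these factorizations for all $\sigma$ takes time $2^{0.8n}$.

Partition the rows and the columns into groups of size $g$, a power of two. Add up the rows of the left factor within each group, and likewise the columns of the right factor. The product of the resulting matrices lists the sums of $V_\sigma$ over all $g\times g$ blocks. Accept if, over all $\sigma$, at least half of the block sums are zero.

*Running time.* We have $|\alpha|\ge0.44n$, so Fact 2.5 applies whenever $g=\mathrm{poly}(n)$. The products take total time $2^n\mathrm{poly}(n)/g^2$, where the polynomial does not depend on $g$. A large enough $g=\mathrm{poly}(n)$ brings the whole running time below $2^n/n$.

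*Completeness.* Let $1^n\in U$ and draw $X,Y$ as in Definition 4.1. A block sum is zero if $M$ agrees with $F_n$ on the $O(g^2)$ entries queried in that block. The expected fraction of nonzero blocks is thus $O(g^2n^{-\log n})<1/2$. So some guess is accepted.

*Soundness.* Suppose a guess is accepted, and consider the Boolean proof $[M=1]$. In a block with sum zero, every queried entry of $M$ is Boolean and the verifier accepts. So this proof is accepted with probability at least $1/2$, and $1^n\in U$. $\Box$

**Proof of Theorem 1.1.** Let $\mathcal N$ be the set of lengths from Lemma 4.2. In each of the three models, every variable of Section 3 is a Boolean function of $x$ alone or of $y$ alone. Each monomial therefore factors as $a(x)a'(y)$. A polynomial with $R$ monomials gives a factorization $XY$ of inner dimension $R$.

(a) Pad the program with unused nodes so that $S\ge n$. The logarithm of the number of monomials in Theorem 3.4 is
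$$O\big(S(\log\log\log S)^2/\log\log S\big).$$
This is at most $\gamma n$ if $S\le\kappa n\log\log n/(\log\log\log n)^2$ for a small constant $\kappa$. The error and coefficient sizes also satisfy Definition 4.1. So no such program exists for large $n\in\mathcal N$.

(b) Adding two absorbing states if necessary, we may view the protocol as a layered program of constant width. Let $\delta_w$ be the constant of Theorem 3.5 for that width. If there are at most $n^{1+\delta_w}$ rounds, pad to $S=\lceil n^{1+\delta_w}\rceil$. There are $O(S)$ variables, so the number of monomials is $2^{O(S^{1-\delta_w}\log S)}=2^{o(n)}$. Again $F_n$ would be $\gamma$-approximable.

(c) Apply Theorem 3.6 with $L\le n^{1+\delta}$ and $\eta=n^{-\log n}$. The number of monomials is $2^{O(n^{1-\delta^2}\log^3n)}=2^{o(n)}$, with the same contradiction. $\Box$

## 5 An explicit lower bound for bipartite formulas

In this section polynomials and ranks are over $\mathbb F_2$. We treat the leaves as distinct variables. We may assume that every gate is AND or XOR, with negations allowed on all wires. For a node $v$, let $|v|$ be its number of leaves and $f_v$ its function.

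### 5.1 Making a formula constant

Let $\Omega$ be any nonempty set of assignments to the leaves. A *step of cost $d$* replaces $\Omega$ by a nonempty set $\Omega\cap\{g=1\}$ with $\deg g\le d$. Several steps amount to a single step whose cost is the sum, since we can multiply the polynomials. To *fix* $v$ is to take steps that make $f_v$ constant. If $f_v$ takes a value somewhere on $\Omega$, we can fix it to that value at cost $\deg f_v\le|v|$.

**Theorem 5.1.** *From any $\Omega$, a formula with $L$ leaves can be fixed at cost $L\cdot2^{-\Omega((\log L)^{1/4})}$.*

Call a formula *$R$-tight* on $\Omega$ if no node $v$ can be fixed at cost at most $|v|/R$. We use two observations.

**(T1)** In an $R$-tight formula, every child $u$ of an AND gate $v$ has $|u|>|v|/R$. Indeed, $u$ is not constant, so we can set that input of $v$ to zero at cost $|u|$.

**(T2)** Consider a class of formulas closed under deleting constant nodes and simplifying. If its $R$-tight members have at most $M$ leaves, for every $\Omega$, then all its members can be fixed at cost $L/R+M$. To see this, repeatedly fix a node $v$ at cost at most $|v|/R$ and delete it, which removes at least $|v|$ leaves. When the formula is tight, fix it at cost at most $M$.

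A *skeleton above $\tau_0\ge1$* is obtained by starting at the root and keeping one or both children of every kept node of size greater than $\tau_0$. For $\tau_0\le\tau<L$, the *cut* $C(\tau)$ consists of the skeleton nodes $u$ with $|u|\le\tau<|\mathrm{parent}(u)|$.

**Lemma 5.2.** *Let $K\ge R\ge2$ and $L>\tau_0K^{\lceil32\ln R\rceil}$. Suppose every non-root skeleton node has $|u|>|\mathrm{parent}(u)|/R$, and $C(\tau_0)$ has total size greater than $L/R$. Then there are $\tau\ge\tau_0$ and a skeleton node $v$ with $|v|>K\tau/R$, such that all but at most $|v|/32$ leaves of $v$ lie in nodes of $C(\tau)$.*

**Proof.** Let $k=\lceil32\ln R\rceil$ and $\tau_i=\tau_0K^i$. Every node of $C(\tau_{i+1})$ has size greater than $K\tau_i/R$. Suppose that for each $i<k$ none of these nodes works with $\tau=\tau_i$. Then the total size of $C(\tau_i)$ is at most $31/32$ times that of $C(\tau_{i+1})$. So $C(\tau_0)$ has total size at most $(31/32)^kL\le L/R$, a contradiction. $\Box$

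The remaining leaves of $v$ lie in *side formulas*. These are the discarded children of skeleton nodes between $v$ and $C(\tau)$.

For $\rho,M\ge1$, let $\mathcal H(\rho,M)$ be the statement that every formula can be fixed, from every $\Omega$, at cost $L/\rho+M$. We first improve $\rho$ for formulas without large XOR gates, and then for all formulas.

**Lemma 5.3.** *Assume $\mathcal H(\rho,M)$. A formula whose XOR gates all have size at most $m$ can be fixed at cost $L/(8\rho)+(m+M)Q$, where $Q=2^{O(\log^2(8\rho))}$.*

**Proof.** Let $R=8\rho$, $\tau_0=m+MR^2$ and $K=2R^2$. By (T2), it suffices to rule out an $R$-tight formula in this class with $L>\tau_0K^{\lceil32\ln R\rceil}$.

Pick $p\in\Omega$. All gates of size greater than $\tau_0$ are AND gates. At such a gate, keep one child supplying a zero input at $p$ if there is one, and otherwise keep both children. Setting the nodes of $C(\tau_0)$ to their values at $p$ fixes the root. So their total size exceeds $L/R$. By (T1), Lemma 5.2 applies and gives $\tau$ and $v$.

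Each side formula has size greater than $\tau/R$, again by (T1). Using $\mathcal H(\rho,M)$, fix them one after another at total cost at most
$$\frac{|v|}{32\rho}+M\cdot\frac{|v|R}{32\tau}\le\frac{|v|}{2R}.$$

Let $e_u=[f_u=f_u(p)]$, and consider a skeleton gate $u$ between $v$ and $C(\tau)$. If both children $a,a'$ were kept, then $e_u=e_a\wedge e_{a'}$. If only $a$ was kept, then on the current set $e_u$ equals either $e_a$ or the constant $1$, depending on the value of the side formula.

Thus $e_v$ is a conjunction of some of the $e_u$ with $u\in C(\tau)$. Either these are all identically $1$, or one can be set to $0$ at cost at most $\tau<|v|/(2R)$. In both cases $v$ is fixed at total cost at most $|v|/R$, contradicting tightness. $\Box$

**Lemma 5.4.** *$\mathcal H(\rho,M)$ implies $\mathcal H\big(2\rho,\,M\cdot2^{O(\log^3(8\rho))}\big)$.*

**Proof.** Let $R=2\rho$, $\tau_0=8MR^2$ and $K=8R^2Q$, with $Q\ge1$ from Lemma 5.3. By (T2), it suffices to rule out an $R$-tight formula with $L>\tau_0K^{\lceil32\ln R\rceil}$.

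The *formal degree* $D(u)$ is $1$ at a leaf, the sum over the children at an AND gate, and their maximum at an XOR gate. We have $\deg f_u\le D(u)\le|u|$, so tightness gives $D(u)>|u|/R$.

Keep both children at AND gates, and a child of maximum formal degree at XOR gates. The formal degrees in $C(\tau_0)$ sum to that of the root, so this cut has total size greater than $L/R$. A kept child $a$ of an XOR gate $u$ has $|a|\ge D(u)>|u|/R$. Together with (T1), this lets us apply Lemma 5.2 to obtain $\tau$ and $v$.

Fewer than $|v|R/\tau$ nodes of $C(\tau)$ lie below $v$. Between $v$ and this cut, every maximal run of skeleton XOR gates ends just above an AND gate or a cut node. So there are fewer than $2|v|R/\tau$ runs. For each run, form the XOR of its side formulas and fix it using $\mathcal H(\rho,M)$. The total cost is at most
$$\frac{|v|}{32\rho}+\frac{2M|v|R}{\tau}\le\frac{|v|}{2R}.$$

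On the current set, $v$ is now equivalent to a formula with at most $|v|$ leaves whose XOR gates have size at most $\tau$. Lemma 5.3 fixes it at cost at most $|v|/(4R)+2\tau Q$. This is below $|v|/(2R)$, because $|v|>8RQ\tau$. Again tightness is contradicted. $\Box$

**Proof of Theorem 5.1.** $\mathcal H(1,1)$ is trivial, so Lemma 5.4 gives $\mathcal H(2^i,2^{O(i^4)})$ for all $i\ge1$. Take $i$ to be a small constant times $(\log L)^{1/4}$. The cost is then at most $L/2^i+\sqrt L$. $\Box$

### 5.2 From formulas to low-rank matrices

**Lemma 5.5.** *Suppose $F$ has a bipartite formula with $L$ leaves. Let $d$ be the bound of Theorem 5.1 and $B=\binom L{\le d}$. Then $F$ is constant on the support of some matrix of rank at most $B$ and density at least $1/(16B^3)$.*

**Proof.** Start with $\Omega=\{0,1\}^L$. Theorem 5.1 gives $g_1$ of degree at most $d$ such that the formula is constant on the nonempty set $\Omega\cap\{g_1=1\}$. Remove this set from $\Omega$ and repeat until $\Omega$ is empty. The value of the formula is determined by the first $g_i$ that equals $1$.

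Each $g_i$ equals $1$ at a point where all earlier ones vanish. So the $g_i$ are linearly independent, and there are at most $B$ of them. After substituting the leaf functions, each $g_i$ is a matrix of rank at most $B$.

Process these matrices in order while maintaining a rectangle, initially the whole matrix. All fractions below refer to the whole matrix. If the ones of $g_i$ in the current rectangle have density at least $1/(16B^3)$, stop.

Otherwise delete the rows in which these ones occupy more than a $1/(4B^2)$ fraction of the columns. This deletes at most a $1/(4B)$ fraction of the rows. The remaining rows are spanned by at most $B$ of them. Delete the columns in the supports of those rows, which is at most a $1/(4B)$ fraction. Now $g_i$ vanishes on the rectangle.

The rectangle never becomes empty, and at every entry some $g_i$ equals $1$. So we stop at some $i$. All earlier matrices vanish on the current rectangle. Restricting $g_i$ to it, with zeros outside, gives the required matrix. $\Box$

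Let $\mathsf{HAM}_m(x,y)=[\,|x\oplus y|\ge m/2\,]$ for $x,y\in\{0,1\}^m$.

**Lemma 5.6.** *If $\mathsf{HAM}_m$ is constant on the support of a matrix $G$ of density $\theta\ge2e^{-m/50}$, then $G$ has rank at least $(\theta/2)e^{0.09m}$.*

**Proof.** Complementing $y$ if necessary, assume that $G(x,y)=0$ whenever $|x\oplus y|<m/2$. By Hoeffding's inequality, at most an $e^{-m/50}\le\theta/2$ fraction of pairs have distance above $0.6m$. So there is a string $u$, of weight $w\in[m/2,0.6m]$, such that $G(x,x\oplus u)=1$ for at least a $\theta/2$ fraction of all $x$.

Fix the coordinates of $x$ outside the support of $u$ so that at least $(\theta/2)2^w$ such strings remain. A ball of radius $0.1m\le w/5$ in $\{0,1\}^w$ has at most $2^we^{-0.18w}\le2^we^{-0.09m}$ points. We can therefore greedily select $(\theta/2)e^{0.09m}$ of the remaining strings, $x_1,x_2,\dots$, at pairwise distance greater than $0.1m$.

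For $i\ne j$, the string $x_i\oplus x_j$ is supported inside $u$, so
$$|x_i\oplus(x_j\oplus u)|=w-|x_i\oplus x_j|<m/2.$$
The rows $x_i$ and columns $x_j\oplus u$ thus form an identity submatrix of $G$. $\Box$

**Proof of Theorem 1.2.** Let $n$ be large, $m=2\lfloor n/8\rfloor$ and $a=\lceil n/2\rceil+1-m/2$. Give Alice $(x,\bar x,1^a)$ and Bob $(\bar y,y,1^a)$, both padded with zeros to length $n$. Their inner product is $|x\oplus y|+a$. So a bipartite formula for $\mathsf{MAJ}_n$ with $L$ leaves gives one for $\mathsf{HAM}_m$.

Apply Lemma 5.5. Either $1/(16B^3)<2e^{-m/50}$, or Lemma 5.6 gives $32B^4\ge e^{0.09m}$. In both cases $\log B=\Omega(n)$. On the other hand,
$$\log B\le d\log(eL/d)\le L\cdot2^{-\Omega((\log L)^{1/4})}.$$
Hence $L\ge n\cdot2^{\Omega((\log n)^{1/4})}$. $\Box$
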